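\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\M}{\mathbf M}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}

\title[Dualizing complex of a toric face ring by patching]
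{The dualizing complex of a toric face ring: \\ a short proof by patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okazaki and Yanagawa showed that the dualizing complex of a cone-wise normal
toric face ring $R$ is quasi-isomorphic to a cellular complex $I^\bullet$
built from the semigroup rings of the cones. We give a short proof of this
theorem. The Grothendieck dual of $I^\bullet$ is a single module, and a
Mayer--Vietoris induction shows that it is free of rank one, because a toric
face ring has no units other than the constants.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric face ring} is obtained by gluing affine semigroup rings along
the faces of their cones. Stanley \cite{St} introduced these rings for fans,
and the construction was later extended to cones which are glued abstractly
\cite{BG,BKR}. The class contains all Stanley--Reisner rings and all positive
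affine semigroup rings. When the gluing is abstract, the gradings of the
pieces need not fit together. There may not even be a $\ZZ$-grading whose
degree zero part is the base field \cite[Example~2.7]{BG}, so graded local
duality is not available.

Let $R=\kk[\MM]$ be a toric face ring over a field $\kk$, with underlying
cell complex $\cX$ (the definitions are recalled in Section~2). Each cell
$\s\in\cX$, including the empty one, carries a semigroup ring
$A_\s=\kk[\M_\s]$ of dimension $d_\s=\dim\s+1$. It is a quotient of $R$, and
it surjects onto $A_\tau$ for every face $\tau$ of $\s$. Fix an incidence
function $\e$ on $\cX$, set $d=\dim R$, and consider the complex of
$R$-modules
\[
I^\bullet:\ 0\longrightarrow I^{-d}\longrightarrow\cdots\longrightarrow
I^{-1}\longrightarrow I^0\longrightarrow 0,
\qquad I^{-i}=\bigoplus_{d_\s=i}A_\s ,
\]
with differential $\partial(1_\s)=\sum_\tau\e(\s,\tau)\,1_\tau$, where $1_\s$
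is the identity element of $A_\s$. The purpose of this paper is to give a
simple proof of the following result.

\begin{thm}[{Okazaki--Yanagawa \cite[Theorem~5.2]{OY}}]\label{main}
If $A_\s$ is normal for every $\s\in\cX$, then $I^\bullet$ is
quasi-isomorphic to the normalized dualizing complex $D^\bullet$ of $R$.
\end{thm}

For a single cone this is classical (see \cite[\S6.3]{BH} and \cite{I}), and
for a fan in $\RR^n$ it follows from the work of Ichim and R\"omer
\cite[Theorem~5.1]{IR}, which uses the $\ZZ^n$-grading. The proof of the
general case in \cite{OY} has two parts. The first embeds $I^\bullet$ in
$D^\bullet$. For this one finds a canonical copy of each $A_\s$ in an
injective hull, checks compatibility by means of the graded dualizing
complexes of the cones, and corrects the signs. The second part shows that
the embedding is a quasi-isomorphism, using a duality on the derived category
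of squarefree $R$-modules. Yanagawa's extensions to non-normal rings
\cite{Y09,Y15} build on that proof, and we know of no other.

We do not construct a map $I^\bullet\to D^\bullet$. Instead we compute the
Grothendieck dual of $I^\bullet$ and find that it is $R$. The dual is a
module, since each $A_\s$ is Cohen--Macaulay and sits in degree $-d_\s$. This
module is patched together from the corresponding modules for smaller cell
complexes, and by induction these are free of rank one over the corresponding
rings. The patching is governed by units. Every unit is a constant, so it can
be scaled away. Thus no compatibility has to be checked, and neither
injective hulls nor squarefree modules enter the argument.

We quote three textbook facts: biduality for a dualizing complex, the
acyclicity of a polytope, and the theorem of Hochster, Danilov and Stanley on
a single normal semigroup ring, which is also the starting point of
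\cite{OY}. No result of \cite{OY} is used. The embedding of $I^\bullet$ in
$D^\bullet$ comes out afterwards as Corollary~\ref{embedding}.

The individual tools are familiar. The Mayer--Vietoris sequence of toric face
rings appears in \cite[\S3]{IR}, and the last step of our proof is the
simplest case of Milnor patching \cite[\S2]{Mi}. Ogoma \cite{Og} used fibre
products to prove the existence of dualizing complexes, and Yanagawa
\cite{Y09,Y15} used the constancy of units to normalize maps over one cone.
What appears to be new is to apply the patching to the dual of $I^\bullet$.

\section{Toric face rings}

We use the setting of \cite[\S2]{OY}. Let $\cX$ be a finite regular cell
complex with $\emptyset\in\cX$, in which the intersection of two closed cells
is a closed cell. Write $\tau\le\s$ if $\tau\subset\overline\s$, and set
$d_\s=\dim\s+1$, so that $d_\emptyset=0$. An \emph{incidence function} is a
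map $\e:\cX\times\cX\to\{0,\pm1\}$ such that $\e(\s,\tau)\ne0$ exactly when
$\tau<\s$ and $d_\tau=d_\s-1$, and
$\sum_\tau\e(\s,\tau)\e(\tau,\upsilon)=0$ for all $\s,\upsilon$.

\begin{dfn}[\cite{BKR,OY}]
A \emph{monoidal complex} $\MM$ on $\cX$ consists of the following data.
\begin{enumerate}
\item For each $\s\in\cX$, a finitely generated monoid
$\M_\s\subset\ZZ^{d_\s}$ whose cone $C_\s=\RR_{\ge0}\M_\s$ is pointed and of
dimension $d_\s$.
\item For $\tau\le\s$, an injective linear map
$\iota_{\s,\tau}:C_\tau\to C_\s$ with
$\iota_{\s,\tau}(\M_\tau)=\M_\s\cap\iota_{\s,\tau}(C_\tau)$. These maps are
compatible with composition, and $\tau\mapsto\iota_{\s,\tau}(C_\tau)$ is a
bijection from $\{\tau\mid\tau\le\s\}$ to the set of faces of $C_\s$.
\end{enumerate}
Regard each $\M_\s$ as a subset of the set $|\MM|=\varinjlim\M_\s$. The
\emph{toric face ring} $R=\kk[\MM]$ has $\kk$-basis
$\{t^a\mid a\in|\MM|\}$. The product $t^at^b$ is $t^{a+b}$ if some $\M_\s$
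contains both $a$ and $b$, and is $0$ if there is no such $\s$.
\end{dfn}

Each $a\in|\MM|$ lies in the relative interior of exactly one cone, whose
cell we denote by $\supp(a)$. Thus $a\in\M_\s$ if and only if
$\supp(a)\le\s$. The monomials $t^a$ with $a\notin\M_\s$ span a prime ideal
$\p_\s$ of $R$, and $A_\s=R/\p_\s$ is the semigroup ring $\kk[\M_\s]$. Since
$C_\s$ is pointed, $A_\s$ is a positively graded domain with $\kk$ in degree
zero. Let
\[
\omega_\s=\bigoplus_{\supp(a)=\s}\kk\,t^a\ \subset A_\s
\]
be its ideal of interior monomials.

A \emph{subcomplex} of $\cX$ is a subset $\cY$ which contains the empty cell
and all faces of its members. An example is
$\cl\s=\{\tau\mid\tau\le\s\}$. For a subcomplex $\cY$, put
\[
R_\cY=R\Big/\bigcap_{\s\in\cY}\p_\s ,\qquad
I_\cY=\bigoplus_{\s\in\cY}A_\s\ \subset I^\bullet .
\]
Then $I_\cY$ is a subcomplex of $I^\bullet$, and $R_\cY$ has $\kk$-basis
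$\{t^a\mid\supp(a)\in\cY\}$. In particular $R_{\cl\s}=A_\s$ and $R_\cX=R$.

\begin{lem}\label{rings}
Let $\cY$, $\cY_1$ and $\cY_2$ be subcomplexes of $\cX$.
\begin{enumerate}
\item Every unit of $R_\cY$ belongs to $\kk$.
\item $R_{\cY_1\cup\cY_2}$ is the fibre product of the natural surjections
\[
R_{\cY_1}\longrightarrow R_{\cY_1\cap\cY_2}\longleftarrow R_{\cY_2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u=\sum c_at^a$ be a unit. For $\s\in\cY$, its image in the
positively graded domain $A_\s$ is a unit, hence a constant. So $c_a=0$
whenever $0\ne a\in\M_\s$ for some $\s\in\cY$, that is, $u=c_0$.

(2) This is immediate from the monomial bases.
\end{proof}

We write $K[n]$ for the shift of a complex $K$, with $K[n]^i=K^{n+i}$. Thus
if $M$ is a module, $M[n]$ sits in degree $-n$. The next lemma is standard
(cf.\ \cite[\S6.3]{BH}).

\begin{lem}\label{cone}
For every $\s\in\cX$, the inclusion $\omega_\s[d_\s]\subset I_{\cl\s}$ is a
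quasi-isomorphism.
\end{lem}

\begin{proof}
The complex $I_{\cl\s}$ is graded by $\M_\s$. Take $a\in\M_\s$ and let
$\tau=\supp(a)$. The component of degree $a$ has one basis element for each
cell in the interval $[\tau,\s]$, and its differential is given by $\e$. The
components with $\tau=\s$ make up $\omega_\s[d_\s]$.

If $\tau<\s$, then $[\tau,\s]$ is the face lattice of a non-empty polytope,
namely a cross-section of the image of $C_\s$ modulo the linear span of
$C_\tau$. The function $\e$ restricts to an incidence function on this
lattice. So the component is a shift of the augmented cellular chain complex
of a polytope, which is exact \cite[Corollary~6.2.4]{BH}. (The normalization
$\e(v,\emptyset)=1$ for vertices $v$, assumed there, is achieved by changing
the signs of basis elements.)
\end{proof}

\section{Dualizing complexes}

Choose a surjection $S=\kk[x_1,\dots,x_n]\to R$ which sends the variables to
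non-constant monomials, and let $E^\bullet$ be the minimal injective
resolution of $S[n]$. The \emph{normalized dualizing complex} of $R$ is
$D^\bullet=\Hom_S(R,E^\bullet)$. It is a bounded complex of injective
$R$-modules, with
\begin{equation}\label{terms}
D^{-i}=\bigoplus_{\dim R/\p=i}E_R(R/\p),
\end{equation}
where $\p$ runs over prime ideals and $E_R(-)$ is the injective hull. For a
bounded complex $K$ of $R$-modules, set
\[
K^\dagger=\Hom^\bullet_R(K,D^\bullet).
\]
This functor preserves short exact sequences and quasi-isomorphisms, and
$R^\dagger=D^\bullet$. \emph{Biduality} \cite[Chapter~V, \S2]{Ha} says that
$K\to K^{\dagger\dagger}$ is a quasi-isomorphism if $K$ has finitely
generated cohomology. From now on, $\simeq$ denotes an isomorphism in the
derived category $D^b(\Mod R)$.

\begin{thm}[{Hochster, Danilov, Stanley; see \cite[Theorem~6.3.5]{BH}}]
\label{HDS}
If $A_\s$ is normal, then it is Cohen--Macaulay, and $\omega_\s$ is its graded
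canonical module.
\end{thm}

The surjection $S\to A_\s$ is homogeneous for suitable positive weights of
the variables, and $H^i(A_\s^\dagger)=\Ext_S^{n+i}(A_\s,S)$. So
Theorem~\ref{HDS} says that
\begin{equation}\label{dual}
A_\s^\dagger\simeq\omega_\s[d_\s].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
For a subcomplex $\cY$ of $\cX$, put $N_\cY=H^0(I_\cY^\dagger)$. If
$\cZ\subset\cY$, the inclusion $I_\cZ\subset I_\cY$ induces a restriction map
$N_\cY\to N_\cZ$.

\medskip
\noindent\emph{Step} 1. \emph{The complex $I_\cY^\dagger$ has cohomology only
in degree $0$, and the restriction maps are surjective.}

Both $I_\cY$ and $I_\cY/I_\cZ$ have finite filtrations by subcomplexes whose
quotients are of the form $A_\s[d_\s]$: add the cells one at a time, in order
of dimension. By \eqref{dual}, $(A_\s[d_\s])^\dagger\simeq\omega_\s$ has
cohomology only in degree $0$. By the long exact sequence, the same holds for
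$I_\cY^\dagger$ and $(I_\cY/I_\cZ)^\dagger$. The exact sequence
\[
N_\cY\longrightarrow N_\cZ\longrightarrow
H^1\big((I_\cY/I_\cZ)^\dagger\big)=0
\]
gives the surjectivity.

\medskip
\noindent\emph{Step} 2. \emph{We have $N_\cY\cong R_\cY$ as $R$-modules.}

We use induction on the number of cells of $\cY$. If $\cY=\cl\s$, then
$I_\cY\simeq A_\s^\dagger$ by Lemma~\ref{cone} and \eqref{dual}. Hence
$N_\cY\cong A_\s=R_\cY$ by biduality.

Otherwise $\cY$ has at least two maximal cells, so it is the union of two
proper subcomplexes $\cY_1$ and $\cY_2$. Let $\cZ=\cY_1\cap\cY_2$. Dualize
the exact sequence
\[
0\longrightarrow I_\cZ\longrightarrow I_{\cY_1}\oplus I_{\cY_2}
\longrightarrow I_\cY\longrightarrow0 .
\]
By Step~1, we find that $N_\cY$ is the fibre product of the surjective
restriction maps
\[
N_{\cY_1}\xrightarrow{\ f_1\ }N_\cZ\xleftarrow{\ f_2\ }N_{\cY_2}.
\]
By induction we may identify these three modules with $R_{\cY_1}$, $R_\cZ$
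and $R_{\cY_2}$. Then $f_j$ is the natural surjection multiplied by
$f_j(1)\in R_\cZ$. Since $f_j$ is surjective, $f_j(1)$ is a unit of $R_\cZ$,
and so it is a non-zero constant by Lemma~\ref{rings}~(1). After rescaling
the identification $N_{\cY_j}\cong R_{\cY_j}$ by this constant, for $j=1,2$,
both maps are the natural surjections. Now $N_\cY\cong R_\cY$ by
Lemma~\ref{rings}~(2).

\medskip
For $\cY=\cX$, the two steps give $(I^\bullet)^\dagger\simeq R$. By
biduality,
\[
I^\bullet\simeq(I^\bullet)^{\dagger\dagger}\simeq R^\dagger=D^\bullet .
\]
As $D^\bullet$ is a bounded complex of injectives, this isomorphism is
represented by a quasi-isomorphism of complexes $I^\bullet\to D^\bullet$.
\end{proof}

The embedding constructed in \cite[Proposition~5.3]{OY} is now a consequence
of the theorem.

\begin{cor}\label{embedding}
Under the hypothesis of Theorem~\ref{main}, a quasi-isomorphism
$\phi:I^\bullet\to D^\bullet$ is injective, and it is unique up to a non-zero
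constant factor.
\end{cor}

\begin{proof}
We have $\Hom_R(A_\s,E_R(R/\p))=0$ unless $\p\supset\p_\s$. By \eqref{terms},
it follows that $\phi(A_\s)\subset E_R(R/\p_\s)$, and that there are no
non-zero homotopies from $I^\bullet$ to $D^\bullet$. So $N_\cX$ is the module
of chain maps $I^\bullet\to D^\bullet$. The identity of $D^\bullet$ generates
$H^0((D^\bullet)^\dagger)\cong R$, hence $\phi$ generates $N_\cX\cong R$.
Uniqueness follows from Lemma~\ref{rings}~(1).

By Step~1, the restriction of $\phi$ generates $N_{\cl\s}\ne0$. By
Lemma~\ref{cone}, $\phi$ is therefore non-zero on $\omega_\s\subset A_\s$. A
non-zero map $R/\p_\s\to E_R(R/\p_\s)$ is injective, and distinct cells go to
distinct summands of $D^\bullet$. Hence $\phi$ is injective.
\end{proof}

\begin{rem}
The choice of $D^\bullet$ does not matter. Any dualizing complex with the
terms \eqref{terms} is isomorphic in $D^b(\Mod R)$ to $D^\bullet\otimes_RL$
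for an invertible module $L$ \cite[Theorem~V.3.1]{Ha}. Over the normal ring
$A_\s$, every invertible module is free, because each divisor class contains
a monomial ideal and a graded projective module is free. So \eqref{dual}, and
with it the whole proof, is valid for that complex as well.
\end{rem}

\begin{rem}
The argument also reduces the theorem of \cite[\S5]{Y15} to the case of one
cone. Suppose only that every $A_\s$ is seminormal, and let
$\overline A_\s=\kk[\ZZ\M_\s\cap C_\s]$ be its normalization. Yanagawa's
complex ${}^+I^\bullet$ is defined like $I^\bullet$, with $\overline A_\s$ in
place of $A_\s$. Here the map $\overline A_\s\to\overline A_\tau$ keeps the
monomials of $\overline A_\tau$ and kills the others. By Theorem~\ref{HDS},
$\overline A_\s$ is a Cohen--Macaulay $A_\s$-module of dimension $d_\s$. So
$(\overline A_\s[d_\s])^\dagger$ has cohomology only in degree $0$, which is
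all that Step~1 needs. The initial case of Step~2 needs
${}^+I_{\cl\s}\simeq A_\s^\dagger$, which is the statement for a seminormal
affine semigroup ring \cite[Proposition~2.3]{Y15}. The rest of the proof is
unchanged, and it gives ${}^+I^\bullet\simeq D^\bullet$.
\end{rem}

\end{document}
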